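\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\allowdisplaybreaks

\begin{document}

\title[The spectral gap in curved nonlinear waveguides]
{The size of the spectral gap in curved nonlinear waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldelli and Krej\v{c}i\v{r}\'ik proved that bending a circular tube lowers
the spectral threshold of the Dirichlet $p$-Laplacian. We determine by how
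much, for every $p\in(1,\infty)$ and in every dimension $d\geq2$.
First, for a class of cross-sections including the circular ones,
the gap is computed up to constant factors, uniformly in the curve,
from the differences between its arcs and chords.
Second, two-sided bounds are derived for cross-sections without any symmetry.
Third, the exact asymptotics in thin tubes is found.
For round tubes there is a transition at $p=1+1/d$: above this value
the thin-tube limit is governed by a linear Schr\"odinger operator,
while below it the gap obeys a different power law.
\end{abstract}

\maketitle

\section{Introduction}
A bent waveguide can trap a wave which a straight one lets escape.
Mathematically, bending pushes the bottom of the spectrum below the first
eigenvalue of the cross-section. The distance between these two numbers
measures the strength of the trapping, and it is much harder to read
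from the geometry than its sign.

\subsubsection*{The sign of the effect}
For the Dirichlet Laplacian, the effect was discovered by Exner and
\v{S}eba~\cite{ES} and extended to general untwisted tubes in
\cite{GJ,DE,CDFK}. Baldelli and Krej\v{c}i\v{r}\'ik \cite[Thm.~2]{BK}
established it for the $p$-Laplacian in tubes of circular cross-section.
Since then, the nonlinear spectral theory of unbounded domains has been
developed in \cite{BBP,BBF}. In particular, variational levels below the
Poincar\'e constant at infinity are now known to be eigenvalues~\cite{BBP}.

\subsubsection*{The size of the effect}
If $p=2$, the gap produced by a weak bend is of the fourth order in the
curvature~\cite{DE}, and thin tubes are described by the operator
$-d^2/ds^2-|\kappa|^2/4$, where $\kappa$ is the curvature \cite{DE,BMT,KS}.
One-sided non-asymptotic bounds can be found in \cite{ExFK,KK}.
The asymptotic results rest on the decomposition into transverse modes,
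which is unavailable if $p\neq2$. In that case the closest results known to
us involve no curvature: Ekholm, Frank and Kova\v{r}\'ik~\cite{EFK} treat
weak potentials in~$\R^d$, and Chen~\cite{Chen} shows that the ordinary
Laplacian governs thin flat slabs when $p>2$.
The aim of this paper is to replace the strict inequality of~\cite{BK}
by matching upper and lower bounds, for all $p$.

\subsection{The nonlinear setting}
Let $1<p<\infty$. The spectral threshold of an open set~$\Omega$ is
$$
 \lambda_1(\Omega):=\inf_{0\neq\psi\in W_0^{1,p}(\Omega)}
 \frac{\int_\Omega|\nabla\psi|^p}{\int_\Omega|\psi|^p}\,.
$$
Let $d\geq2$, $n:=d-1$, and let $\omega\subset\R^n$ be bounded, open and
connected. We write $\lambda:=\lambda_1(\omega)$ and denote by~$\phi$ the
positive first eigenfunction with $\int_\omega\phi^p=1$. Set
$$
 m:=-\int_\omega|\nabla\phi|^{p-2}\phi\,\nabla\phi\,dt\in\R^n,
 \qquad
 A:=\int_\omega|\nabla\phi|^{p-2}\phi^2\,dt\in(0,\infty].
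$$
We call~$\omega$ \emph{balanced} if $m=0$. As remarked in~\cite{BK}, the proof
given there works under this condition. Every centrally symmetric~$\omega$
is balanced, and so is every~$\omega$ if $p=2$.
The number~$A$ is finite if $p\geq2$, and by~\cite{DS} also if $p>3/2$
and~$\omega$ is smooth.

The cost of decaying along a straight tube at the exponential rate
$\alpha\geq0$, and its Legendre transform, are
\begin{equation}\label{L}
\begin{aligned}
 L(\alpha)&:=\min\Big\{\int_\omega(\alpha^2v^2+|\nabla v|^2)^{p/2}:\
 v\in W_0^{1,p}(\omega),\ \int_\omega|v|^p=1\Big\}-\lambda\,,\\
 L^*(x)&:=\max_{\alpha\geq0}\big(x\alpha-L(\alpha)\big)\,.
\end{aligned}
\end{equation}
Proposition~\ref{Prop.L} below shows that $L(\alpha)$ is comparable to
$\alpha^2\int_\omega\phi^2(\alpha\phi+|\nabla\phi|)^{p-2}$.
In particular, $L^*(x)>0$ for $x>0$, while $L^*(x)=0$ for $x\leq0$.

Our only standing hypothesis on the cross-section is
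\begin{equation}\label{H}
 p\leq2\qquad\text{or}\qquad
 \phi/\dist(\cdot,\partial\omega)\in L^p(\omega).
\end{equation}
It follows from the Hardy inequality, which holds in Lipschitz domains,
and in all bounded open sets if $p>n$~\cite{Lewis}.
Hence \eqref{H} is automatic unless $2<p\leq d-1$.
In particular, \emph{nothing is assumed about~$\omega$ if $d\leq3$}.

\subsection{The geometric framework}
Let $\Gamma:\R\to\R^d$ be a unit-speed $C^{1,1}$ curve with tangent~$T$ and a
relatively parallel normal frame $N_1,\dots,N_n$, so that
$$
 T'=\kappa_\mu N_\mu\,,\qquad N_\mu'=-\kappa_\mu T\,.
$$
Repeated indices are summed, and $\kappa:=(\kappa_1,\dots,\kappa_n)$ denotes
the \emph{vector} of curvatures. We consider the untwisted tube
$$
 \Omega_\kappa:=\{\Gamma(s)+t_\mu N_\mu(s):\ (s,t)\in\R\times\omega\},
 \qquad
 \|\kappa\|_\infty\,\sup_{t\in\omega}|t|\leq\vartheta<1 .
$$
If the tube overlaps itself, $\lambda_1(\Omega_\kappa)$ is understood through
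formula~\eqref{ray} below, as in~\cite{BK}. Our object is the \emph{gap}
$$
 G(\kappa):=\lambda_1(\omega)-\lambda_1(\Omega_\kappa)\,.
$$
If $\kappa$ vanishes at infinity, this is the distance from the spectral
threshold to the essential spectral threshold \cite[Thm.~1]{BK}.

We measure the bending by the \emph{chord defect} and its concentration function,
$$
 \delta(s):=1-|\Gamma(s+1)-\Gamma(s)|\,,\qquad
 D(\ell):=\sup_{s\in\R}\int_s^{s+\ell}\delta\,.
$$
Clearly $\delta\geq0$, and $\delta\equiv0$ only for a straight line.
Unless otherwise stated, $c$ and~$C$ are positive constants depending only on
$p$, $\omega$ and~$\vartheta$, and $X\asymp Y$ means $cY\leq X\leq CY$.

\subsection{The main results}
The first theorem determines the gap for all curves at once.
No decay, smallness or further regularity of the curvature is required.

\begin{thm}[balanced cross-sections]\label{Thm.main}
If $m=0$, then
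\begin{equation}\label{main}
 G(\kappa)\asymp\sup_{\ell\geq1}\,
 \min\Big\{\frac{D(\ell)}{\ell}\,,\ L^*\big(D(\ell)\big)\Big\}.
\end{equation}
\end{thm}

The right-hand side is positive whenever $\kappa\neq0$, so this contains
\cite[Thm.~2]{BK}. To our knowledge, \eqref{main} is new even for $p=2$.

If $\omega$ is not balanced, the curvature also acts at the first order,
through $m\cdot\kappa$. For $V\in L^\infty(\R)$, put
$$
 \mathcal{E}[V]:=\max\big\{0,\,-\inf\spec(-d^2/ds^2-V)\big\}.
$$

\begin{thm}[general cross-sections]\label{Thm.general}
\
\begin{enumerate}
\item[(i)] Let $\supp\kappa\subset[0,l]$, and put
$\Theta:=\int_\R m\cdot\kappa$ and $D_\infty:=\int_\R\delta$.
Then, with constants depending also on~$l$,
$$
 c\,L^*(\Theta+cD_\infty)\leq G(\kappa)\leq C\,L^*(\Theta+CD_\infty)\,.
$$
\item[(ii)] If $A<\infty$, then for every~$\kappa$
$$
 c\,\mathcal{E}\big[c\,(m\cdot\kappa+c\,\delta)\big]
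 \leq\max\{G(\kappa),0\}\leq
 C\,\mathcal{E}\big[C\,(m\cdot\kappa+C\delta)\big]\,.
$$
\end{enumerate}
\end{thm}

In particular, we obtain the nonlinear counterpart of the fourth-power law
of~\cite{DE}.

\begin{cor}[weak bending]\label{Cor}
Fix a compactly supported $\kappa\neq0$. For small $\eps>0$, the gap
$G(\eps\kappa)$ is of exact order $L^*(\eps)$ if $\Theta>0$, is of exact
order $L^*(\eps^2)$ if $\Theta=0$, and vanishes if $\Theta<0$.
If~$\omega$ is a ball, then, with constants depending on~$\kappa$,
$$
 G(\eps\kappa)\asymp
 \begin{cases}
 \eps^4 & \text{if } p>1+1/d,\\
 \eps^4/|\log\eps| & \text{if } p=1+1/d,\\
 \eps^{2+\frac{2}{d(p-1)}} & \text{if } p<1+1/d.
 \end{cases}
$$
\end{cor}

The last exponent diverges as $p\to1$. This agrees with the fact that bending
does not change the Cheeger constant of an infinite strip~\cite{KP}.

In thin tubes the constants can be found exactly. The tube of cross-section
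$\eps\omega$ about a fixed curve has the spectral threshold
$$
 \eps^{-p}\big(\lambda-G(\kappa_\eps)\big),
 \qquad\text{where}\quad\kappa_\eps(s):=\eps\kappa(\eps s).
$$
For balanced~$\omega$ and $k\in\R^n$, define
$$
 B(k):=\sup_\xi\int_\omega|\nabla\phi|^{p-2}
 \bigg[-\xi\,\phi\,k\cdot\nabla\phi-\frac{\phi^2}{2p}
 \Big(|\nabla\xi|^2+(p-2)\frac{(\nabla\phi\cdot\nabla\xi)^2}{|\nabla\phi|^2}\Big)\bigg]dt\,,
$$
where $\xi$ runs over the bounded functions in $W^{1,p}_{\rm loc}(\omega)$ with
$\phi\nabla\xi\in L^p(\omega)$. We shall see that $B$ is a positive definite
quadratic form.

\begin{thm}[thin tubes]\label{Thm.thin}
Let $\kappa\in L^\infty(\R;\R^n)$ and $\eps\to0$.
\begin{enumerate}
\item[(i)] One always has
$G(\kappa_\eps)=\eps\,\esssup(m\cdot\kappa)+o(\eps)$.
\item[(ii)] If $m=0$ and $A<\infty$, then
$$
 G(\kappa_\eps)=-\eps^2\,\inf\spec
 \Big(-\frac{2A}{p}\frac{d^2}{ds^2}-B(\kappa(s))\Big)+o(\eps^2)\,.
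$$
\item[(iii)] If $m=0$, $A=\infty$ and $\kappa\in L^2(\R;\R^n)$, then
$$
 G(\kappa_\eps)=(1+o(1))\,L^*\Big(\frac{p\,\eps}{2}\int_\R B(\kappa(s))\,ds\Big).
$$
\end{enumerate}
\end{thm}

For $p=2$ one has $A=1$ and $B(k)=|k|^2/4$, so (ii) is the classical result.
Note that the effective operator in~(ii) is linear also for $p\neq2$.
For a ball, (ii) applies if $p>1+1/d$ and (iii) applies otherwise.

\subsection{Possible extensions}
Two restrictions remain. We do not know whether~\eqref{H} can be removed in the
range $2<p\leq d-1$; it is not used for the lower bounds in
Theorems~\ref{Thm.main} and~\ref{Thm.general}. Also, when both $m\neq0$ and
$A=\infty$, our non-asymptotic two-sided bound covers only compactly supported
curvatures. Tubes that are simultaneously bent and twisted are not considered here.

\subsection{The organisation}
Section~\ref{Sec.pre} contains a ground-state representation and the geometry
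of the chord defect. Section~\ref{Sec.cross} provides the stability estimates
which replace the transverse mode decomposition. The cost of longitudinal
variations is computed in Section~\ref{Sec.straight}.
Theorems~\ref{Thm.main} and~\ref{Thm.general} and Corollary~\ref{Cor} are
proved in Section~\ref{Sec.bent}, and Theorem~\ref{Thm.thin} in
Section~\ref{Sec.thin}.

\section{Preliminaries}\label{Sec.pre}
Put $\Omega_0:=\R\times\omega$ and
$f(s,t):=1-\kappa(s)\cdot t\in[1-\vartheta,1+\vartheta]$.
By \cite[Sec.~2]{BK},
\begin{equation}\label{ray}
 \lambda_1(\Omega_\kappa)=\inf_{0\neq\psi\in W_0^{1,p}(\Omega_0)}
 \frac{Q[\psi]}{\|\psi\|^p}\,,\qquad
 Q[\psi]:=\int_{\Omega_0}\Big(\frac{|\partial_s\psi|^2}{f^2}
 +|\nabla_{\!t}\psi|^2\Big)^{p/2}f\,,
\end{equation}
where $\|\psi\|^p:=\int_{\Omega_0}|\psi|^pf$.

The eigenvalue~$\lambda$ is simple, and $\phi$ is bounded and belongs to
$C^1(\omega)$ \cite{Lind,Tolk}. By elliptic regularity, $\phi$~is smooth where
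$\nabla\phi\neq0$. The set $\{\nabla\phi=0\}$ has measure zero, because a bounded
right-hand side of the $p$-Poisson equation vanishes almost everywhere on the
critical set of the solution~\cite{Lou}. We write
$$
 d\nu:=\phi^p\,dt,\quad \av{w}:=\int_\omega w\,d\nu,\quad
 Z:=\frac{\nabla\phi}{\phi},\quad z:=|Z|,\quad j:=-z^{p-2}Z,
$$
and $\mathbb{A}:=z^{p-2}\big(I+(p-2)z^{-2}Z\otimes Z\big)$.
Thus $\av{1}=1$, $\av{z^p}=\lambda$, $\av{j}=m$ and $\av{z^{p-2}}=A$.

Let $\mathcal{W}$ be the space of bounded $w\in W^{1,p}_{\rm loc}(\omega)$ with
$\nabla w\in L^p(\nu)$. For such~$w$, the function $\phi w\in W^{1,p}(\omega)$
is dominated by a multiple of~$\phi$, so it lies in $W_0^{1,p}(\omega)$.
Using it in the eigenvalue equation, we get
\begin{equation}\label{weak}
 \av{z^pw}=\lambda\av{w}+\av{j\cdot\nabla w}\,.
\end{equation}

We regard $Z$ and~$j$ also as vectors in $\R\times\R^n$ with zero first
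component. For $u\geq0$ and $\zeta\in\R^d$, the Picone remainder satisfies
\begin{equation}\label{R}
 R(u,\zeta):=|uZ+\zeta|^p-u^pz^p+p\,u^{p-1}j\cdot\zeta
 \asymp|\zeta|^2(|\zeta|+uz)^{p-2};
\end{equation}
this is the simplified energy of~\cite{PTT}. We shall often use that
$x\mapsto x(x+y)^{p-2}$ is increasing for $x,y\geq0$.
Put $\sigma(x,y):=(x^2+y^2)^{p/2}-y^p$. Then
\begin{equation}\label{split}
\begin{gathered}
 R(u,(\zeta_s,\zeta_t))=R(u,(0,\zeta_t))+\sigma(\zeta_s,|uZ+\zeta_t|),\\
 \sigma(x,y)\leq\sigma(\theta x,y)\leq\theta^{\max\{p,2\}}\sigma(x,y)
 \qquad(\theta\geq1).
\end{gathered}
\end{equation}
By Taylor's formula, uniformly as $|\zeta|/(uz)\to0$,
\begin{equation}\label{Taylor}
 R(u,\zeta)=(1+o(1))\,\tfrac p2\,u^{p-2}
 \big(z^{p-2}\zeta_s^2+\mathbb{A}\zeta_t\cdot\zeta_t\big).
\end{equation}

We call a bounded function $u\geq0$ on~$\Omega_0$ \emph{admissible} if
$0\neq\phi u\in W_0^{1,p}(\Omega_0)$ and $\phi\nabla u\in L^p(\Omega_0)$.
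Since $|\psi|/\phi$ is admissible for $0\neq\psi\in C_0^\infty(\Omega_0)$,
it suffices to take $\psi=\phi u$ with admissible~$u$ in~\eqref{ray}.
We associate with~$u$ the following non-negative functions of~$s$:
$$
 \rho:=\av{u^p},\quad E:=\av{R(u,\nabla u)},\quad
 E_\perp:=\av{R(u,(0,\nabla_{\!t}u))},\quad E_\parallel:=E-E_\perp .
$$
By~\eqref{weak}, $E=\int_\omega(|\nabla\psi|^p-\lambda\psi^p)\,dt$, and similarly
for~$E_\perp$. We use the same notation for $0\leq u\in\mathcal{W}$, in which
case $\rho$ and $E=E_\perp$ are numbers.
Integrals without a specified domain are taken over $s\in\R$.

Choosing $w=fu^p$ in~\eqref{weak}, we obtain the representation
\begin{equation}\label{rep}
 Q_1[u]:=Q[\phi u]-\lambda\|\phi u\|^p
 =\int E_\kappa-\int\kappa\cdot\av{ju^p}\,,
\end{equation}
where $E_\kappa:=\av{fR(u,(\partial_su/f,\nabla_{\!t}u))}$. By~\eqref{split},
\begin{equation}\label{compare}
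 E_\kappa\asymp E,\qquad\|\phi u\|^p\asymp\int\rho,
 \qquad\text{both ratios being } 1+O(\|\kappa\|_\infty).
\end{equation}
The gap $G(\kappa)$ is the supremum of $-Q_1[u]/\|\phi u\|^p$.

The curvature will enter through a local $H^{-1}$ norm. Let
$\gamma_\ell(s):=(2\ell)^{-1}e^{-|s|/\ell}$, $\gamma:=\gamma_1$, and
$$
 \chi:=\gamma*\kappa,\qquad W:=|\chi|^2+|\chi'|^2 .
$$
Then $\kappa=\chi-\chi''$, and $\chi,\chi',\chi''$ are bounded by~$C$.
Let $\mathcal{P}$ be the set of positive integrable Lipschitz functions~$h$
on~$\R$ with $|h'|\leq h$.

\begin{lem}\label{Lem.geom}
One has $\int Wh\asymp\int\delta h$ for all $h\in\mathcal{P}$.
Consequently, $\int W\asymp\int\delta$ and $\|W\|_\infty^2\leq CD(1)$.
\end{lem}
\begin{proof}
Let $K$ be a primitive of~$\kappa$, let $\bar K(s):=\int_s^{s+1}K$, and let
$\mathsf{v}(s):=\int_s^{s+1}|K-\bar K(s)|^2$ be the variance of~$K$ on $[s,s+1]$.
We first show that $\mathsf{v}\asymp\delta$. Fix~$s$ and a unit vector~$b$
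in the direction of $\Gamma(s+1)-\Gamma(s)$ (arbitrary if this vanishes).
Then $\int_s^{s+1}|T-b|^2=2\delta(s)$, and
$$
 (K_\mu+b\cdot N_\mu)'=\tfrac12\kappa_\mu|T-b|^2,\qquad
 \sum_\mu(b\cdot N_\mu)^2\leq|T-b|^2 .
$$
Hence $\mathsf{v}\leq C(\delta+\delta^2)\leq C\delta$. Conversely, with
$\tilde K:=K-\bar K(s)$ one has
$(T-\tilde K_\mu N_\mu)'=(\tilde K\cdot\kappa)\,T$.
So the variance of~$T$ on $[s,s+1]$ is at most $C\mathsf{v}(s)$.
This variance equals $1-|\Gamma(s+1)-\Gamma(s)|^2\geq\delta(s)$.

Since $(K+\chi')'=\chi$, we have $\mathsf{v}(s)\leq2\int_s^{s+1}W$.
As $h(s')\leq e^{|s-s'|}h(s)$, this gives $\int\delta h\leq C\int Wh$.
For the opposite inequality write $\kappa=k+F'$, where
$$
 k(s):=\bar K(s)-\bar K(s-1),\qquad
 F(s):=\int_{s-1}^s\big(K(s)-\bar K(s')\big)\,ds' .
$$
Comparing means over overlapping intervals, we get
$|k(s)|^2\leq C(\mathsf{v}(s)+\mathsf{v}(s-\frac12)+\mathsf{v}(s-1))$.
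Together with the Schwarz inequality for~$F$, this shows that
$W_0:=|k|^2+|F|^2$ satisfies $\int W_0h\leq C\int\delta h$. Now
$\chi=\gamma*k+\gamma'*F$ and $\chi'=\gamma'*k+\gamma*F-F$, so
$W\leq C(W_0+e^{-3|\cdot|/2}*W_0)$ by the Schwarz inequality.
Since $e^{-3|\cdot|/2}*h\leq4h$, the first claim follows.

Letting $h\uparrow1$ gives the second claim. The choice $h=e^{-|\cdot-s|}$ gives
$\int_s^{s+1}W\leq CD(1)$, which implies the third because $W+|W'|\leq C$.
\end{proof}

\section{Cross-sections}\label{Sec.cross}
In this section we show that a function of small energy~$E$ is close to a
multiple of~$\phi$. Inequalities of this kind go back to Fleckinger-Pell\'e and
Tak\'a\v{c}~\cite{FT}; see \cite{BoK,YZ} for later developments.
We prove the versions we need directly, since $\partial\omega$ may be rough.
The first lemma is a weighted variant of the summability estimate of
Damascelli and Sciunzi~\cite{DS}. It is the only place where~\eqref{H} enters.

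\begin{lem}\label{Lem.weight}
The function $\varpi:=(1+z)^p+z^{2-p}$ belongs to $L^1(\nu)$.
\end{lem}
\begin{proof}
Since $\av{z^p}=\lambda$, we only need to treat $z^{2-p}$ for $p>2$.
In the open set $\{z>0\}$ one has $\divergence j=\lambda+(p-1)z^p$.
This implies $z^{p-2}|\nabla Z|\geq c$ and, after differentiation,
$$
 \divergence(\phi^p\mathbb{A}\nabla Z_\mu)=0,\qquad\mu=1,\dots,n.
$$
Put $q:=(p-2)/(p-1)\in(0,1)$. Let $\zeta$ be Lipschitz with compact support
in~$\omega$, and let $\tau>0$. We test the last equation with
$\zeta^2\sgn(Z_\mu)(|Z_\mu|^{1-q}-\tau)_+$, which has compact support in
$\{z>0\}$. By the Schwarz inequality,
$$
 \int_{\{|Z_\mu|^{1-q}>\tau\}}\zeta^2|Z_\mu|^{-q}z^{p-2}|\nabla Z_\mu|^2\,d\nu
 \leq C\av{z^{p-q}|\nabla\zeta|^2}.
$$
Let $\tau\to0$, recall that $\nabla Z_\mu=0$ almost everywhere on
$\{Z_\mu=0,\,z>0\}$, and sum over~$\mu$. We obtain
$\av{\zeta^2z^{2-p-q}}\leq C\av{z^{p-q}|\nabla\zeta|^2}$.
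With $\mathsf{d}:=\dist(\cdot,\partial\omega)$, choose
$\zeta=(\mathsf{d}^{1-q/2}-\tau)_+$ and let $\tau\to0$ again:
$$
 \av{\mathsf{d}^{2-q}z^{2-p-q}}\leq C\av{z^{p-q}\mathsf{d}^{-q}}
 \leq C\av{z^p+\mathsf{d}^{-p}}<\infty .
$$
Finally, $z^{2-p}\leq\mathsf{d}^{2-q}z^{2-p-q}$ where $z^q\leq\mathsf{d}^{2-q}$,
and elsewhere $z^{2-p}=(z^q)^{1-p}\leq\mathsf{d}^{-p}$.
\end{proof}

\begin{lem}\label{Lem.Poincare}
Let $w\in\mathcal{W}$, and let $b$ be its mean or a median with respect to~$\nu$. Then
$$
 \av{(1+z)^p|w-b|}\leq C\av{(1+z)^{p-1}|\nabla w|}.
$$
\end{lem}
\begin{proof}
Denote the average on the right by~$N$, and let $v:=|w-b'|$ with $b'\in\R$.
By~\eqref{weak},
\begin{equation}\label{aux}
 \av{(1+z)^pv}\leq C(\av{v}+N).
\end{equation}
Hence $\phi^pv\in W_0^{1,p}(\omega)$ satisfies
$\|\nabla(\phi^pv)\|_{L^1}\leq C(\av{v}+N)$.
For $\omega'\Subset\omega$, the Sobolev and H\"older inequalities give
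$$
 \int_{\omega\setminus\omega'}v\,d\nu
 \leq C|\omega\setminus\omega'|^{1/n}(\av{v}+N).
$$
Fix a smooth connected~$\omega'$ for which the prefactor is at most $1/2$.
Then $\av{v}\leq2\int_{\omega'}v\,d\nu+N$. Let $b'$ be the Lebesgue mean of~$w$
on~$\omega'$. Since $\phi\asymp1$ there, the usual Poincar\'e inequality yields
$\av{v}\leq CN$. We conclude by~\eqref{aux} and $|b-b'|\leq2\av{v}$.
\end{proof}

\begin{lem}\label{Lem.stab}
Let $u$ be admissible, or a non-negative element of~$\mathcal{W}$.
Let $0<\eta<1$ and $R=R(u,\nabla u)$. Then, almost everywhere,
\begin{gather}
 (1+z)^{p-1}|\nabla u^p|\leq C\sqrt{\varpi\rho R}
 +\eta\,(1+z)^p|u^p-\rho|+C_\eta R\,,\label{pointwise}\\
 \av{(1+z)^p|u^p-\rho|}+\av{(1+z)^{p-1}|\nabla u^p|}
 \leq C\big(\sqrt{\rho E}+E\big).\label{stab}
\end{gather}
If $p\leq2$, then also
\begin{equation}\label{Hell}
 \av{(u^{p/2}-\sqrt\rho)^2}\leq CE_\perp\,.
\end{equation}
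\end{lem}
\begin{proof}
Write $x:=|\nabla u|$ and $y:=(1+z)^p|u^p-\rho|$. The left-hand side
of~\eqref{pointwise} is $U:=p((1+z)u)^{p-1}x$. We use~\eqref{R} in four cases.
\begin{itemize}
\item If $p\leq2$ and $x\geq(1+z)u$, then $U\leq px^p\leq CR$.
\item If $p\leq2$ and $x<(1+z)u$, or if $p>2$ and $z\geq1$, then
$R\geq c((1+z)u)^{p-2}x^2$. So
$U\leq C\sqrt{(1+z)^pu^pR}\leq C\sqrt{(\varpi\rho+y)R}$.
\item If $p>2$, $z<1$ and $u^p\leq2\rho$, then
$U\leq C\sqrt{z^{2-p}u^pR}\leq C\sqrt{\varpi\rho R}$.
\item If $p>2$, $z<1$ and $u^p>2\rho$, then $u^p\leq2y$ and $x^p\leq CR$.
So $U\leq Cy^{1-1/p}R^{1/p}$.
\end{itemize}
Young's inequality now gives~\eqref{pointwise}. By Lemma~\ref{Lem.Poincare},
$\av{y}\leq C\av{U}<\infty$. Integrating~\eqref{pointwise} with a small~$\eta$
and using Lemma~\ref{Lem.weight}, we get~\eqref{stab}.

For~\eqref{Hell} we may freeze~$s$ and assume $u\in\mathcal{W}$.
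Let $b$ be a median of~$u$. The function $w:=(u-b)|u-b|(u+b)^{p-2}$ belongs
to~$\mathcal{W}$, has median zero, and satisfies
$|\nabla w|\leq3|u-b|(u+b)^{p-2}x$. If $x>\eta(1+z)|u-b|$, then by monotonicity
$$
 R/x\geq c\,x\big(x+(1+z)(u+b)\big)^{p-2}
 \geq c\,\eta\,(1+z)^{p-1}|u-b|(u+b)^{p-2}.
$$
So in all cases $(1+z)^{p-1}|\nabla w|\leq3\eta(1+z)^p|w|+C\eta^{-1}R$.
Lemma~\ref{Lem.Poincare} with a small~$\eta$ gives $\av{|w|}\leq CE_\perp$.
It remains to note that $(u^{p/2}-b^{p/2})^2\leq C|w|$ and
$(\sqrt\rho-b^{p/2})^2\leq\av{(u^{p/2}-b^{p/2})^2}$.
\end{proof}

We record two consequences. For admissible~$u$, the functions $\rho$ and
$\av{ju^p}$ belong to $W^{1,1}(\R)$, and
\begin{equation}\label{rho'}
 |\rho'|\leq C\big(\sqrt{\rho E}+E\big).
\end{equation}
If $p\leq2$, $0\leq X\in L^\infty(\omega)$ and $0<\eta<1$, then~\eqref{Hell} implies
\begin{equation}\label{X}
 |\av{Xu^p}-\av{X}\rho|\leq\eta\av{X}\rho+C\eta^{-1}\|X\|_\infty E_\perp\,.
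\end{equation}
By density, \eqref{X} holds whenever $0\leq\phi u\in W_0^{1,p}(\omega)$.

\begin{Prop}\label{Prop.L}
The function~$L$ is continuous and non-decreasing, and
$$
 L(\alpha)\asymp\alpha^2\av{(\alpha+z)^{p-2}}\quad(\alpha>0),\qquad
 \lim_{\alpha\to0}\frac{L(\alpha)}{\alpha^2}=\frac{pA}{2}\,.
$$
If $\omega$ is a ball, then for small~$\alpha$ the function $L(\alpha)$ is
comparable to $\alpha^2$, $\alpha^2|\log\alpha|$ or $\alpha^{1+d(p-1)}$,
according to whether $p$ is larger than, equal to or smaller than $1+1/d$.
\end{Prop}
\begin{proof}
By Minkowski's inequality, the non-decreasing function $(\lambda+L)^{1/p}$ is
Lipschitz. Put $L_1(\alpha):=\alpha^2\av{(\alpha+z)^{p-2}}$.
The choice $v=\phi$ in~\eqref{L} gives
$L(\alpha)\leq\av{\sigma(\alpha,z)}\leq CL_1(\alpha)$, and also
$\limsup L(\alpha)/\alpha^2\leq pA/2$ by dominated convergence.
As $\alpha\to0$, non-negative minimisers~$v_\alpha$ converge to~$\phi$ in
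$W_0^{1,p}(\omega)$, by compactness, simplicity of~$\lambda$ and uniform convexity.
Since
\begin{equation}\label{Lsplit}
 L(\alpha)=\int_\omega\sigma(\alpha v_\alpha,|\nabla v_\alpha|)
 +\Big(\int_\omega|\nabla v_\alpha|^p-\lambda\Big)
\end{equation}
with both terms non-negative, Fatou's lemma gives
$\liminf L(\alpha)/\alpha^2\geq pA/2$.

If $p\geq2$, this proves $L\geq cL_1$ for small~$\alpha$. If $p<2$, put
$u:=v_\alpha/\phi$. By~\eqref{R}, \eqref{X} and approximation of~$u$ from~$\mathcal{W}$,
$$
 L(\alpha)\geq c\,\av{\alpha^2(\alpha+z)^{p-2}u^p}
 \geq cL_1(\alpha)-C\alpha^pL(\alpha),
$$
with the same conclusion. For $\alpha$ bounded away from zero, monotonicity and
$L(\alpha)\geq\alpha^p-\lambda$ give $L(\alpha)\geq c\alpha^p\geq cL_1(\alpha)$.

In a ball, $\phi$ is a function of the distance~$r$ from the centre, and
$r^{n-1}|\phi'(r)|^{p-1}=\lambda\int_0^r\phi^{p-1}\tilde r^{n-1}d\tilde r$.
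Thus $z\asymp r^{1/(p-1)}$ near the centre and $z\geq c$ elsewhere.
For $p<2$ and $\alpha\leq1$ it follows that
$L_1(\alpha)\asymp\alpha^2\int_0^1(\alpha+r^{1/(p-1)})^{p-2}r^{n-1}dr$.
Splitting the integral at $r=\alpha^{p-1}$ gives the three cases.
\end{proof}

It follows that $L(\theta\alpha)\leq C\theta^{\min\{p,2\}}L(\alpha)$ for
$\theta\leq1$. So there is $\theta_0>1$ with
$L(\theta_0\alpha)\geq2\theta_0L(\alpha)$ for all~$\alpha$, whence
$L^*(2x)\leq2\theta_0L^*(x)$. Using also the convexity and the definition
of~$L^*$, we have, for $x\geq0$, $0\leq\eta\leq1$ and $\alpha>0$,
\begin{equation}\label{doubling}
 L^*((1+\eta)x)\leq(1+C\eta)L^*(x),\qquad
 L(\alpha)\leq L^*\big(2L(\alpha)/\alpha\big).
\end{equation}
Let $\alpha_x$ be a maximiser in the definition of $L^*(x)$, $x>0$.
Since $L^*(2x)\geq x\alpha_x+L^*(x)$,
\begin{equation}\label{maximiser}
 L(\alpha_x)+L^*(x)=x\alpha_x\leq CL^*(x).
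\end{equation}
In particular, for every $\eta>0$ there is $\theta>0$, independent of~$x$, such that
\begin{equation}\label{cheap}
 L(\alpha)/\alpha\leq\eta\,x\qquad\text{whenever}\quad0<\alpha\leq\theta\alpha_x .
\end{equation}

\section{Straight tubes}\label{Sec.straight}
The quantities $\rho$ and~$E$ do not involve the curvature.
Here we bound the variation of~$\rho$ in terms of~$E$.
If $A=\infty$, the bound~\eqref{rho'} is too weak, because the longitudinal
energy concentrates near the critical set of~$\phi$. We capture this
concentration by a Picone inequality based on the minimiser in~\eqref{L}.

\begin{lem}\label{Lem.long}
Let $p<2$ and $0<\alpha\leq1$. There is a number~$\beta$ with
$L(\alpha)\leq p\alpha\beta\leq CL(\alpha)$ such that, for every admissible~$u$,
every $\eta\in(0,1)$ and every interval $I=[s_1,s_2]$ of length at least one,
\begin{multline*}
 \beta\,|\rho(s_1)-\rho(s_2)|\leq\big(1+C\eta^{-1}\alpha^{p-1}\big)\int_IE\\
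 +\big((1+\eta)p\alpha\beta-L(\alpha)\big)\int_I\rho
 +C\eta\beta\big(\rho(s_1)+\rho(s_2)\big).
\end{multline*}
\end{lem}
\begin{proof}
Let $v:=v_\alpha\geq0$ and $P:=(\alpha^2v^2+|\nabla v|^2)^{1/2}$.
The Euler--Lagrange equation is
$$
 \int_\omega P^{p-2}(\alpha^2v\varphi+\nabla v\cdot\nabla\varphi)
 =(\lambda+L(\alpha))\int_\omega v^{p-1}\varphi,
 \qquad\varphi\in W_0^{1,p}(\omega).
$$
Here $P^{p-2}|\nabla v|\leq|\nabla v|^{p-1}$,
$P^{p-2}|\nabla v|^2\geq|\nabla v|^p-\alpha^pv^p$, and the zero-order terms are
bounded by $Cv^{p-1}$. Under these structure conditions the Harnack inequality
holds \cite{Serrin,Trud}, so $v$ is locally bounded away from zero. Put
$$
 X:=\alpha(P/v)^{p-2}\in(0,\alpha^{p-1}],\qquad
 \beta:=\av{X},\qquad M:=\av{Xu^p}.
$$
Let $\psi=\phi u$ and $\varphi:=\psi^pv^{1-p}$. The convexity inequality
$|\nabla\psi|^p\geq p|a|^{p-2}a\cdot\nabla\psi-(p-1)|a|^p$ with
$a:=(\psi/v)(\pm\alpha v,\nabla v)$ reads
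$$
 |\nabla\psi|^p\geq P^{p-2}(\alpha^2v\varphi+\nabla v\cdot\nabla_{\!t}\varphi)
 +X(\pm\partial_s\psi^p-p\alpha\psi^p).
$$
If $\psi(s,\cdot)$ is Lipschitz with compact support, integration over~$\omega$ gives
\begin{equation}\label{calibration}
 |M'|\leq E+p\alpha M-L(\alpha)\rho\,.
\end{equation}
Since $X$ is bounded, this extends by density to all
$0\leq\psi(s,\cdot)\in W_0^{1,p}(\omega)$ and $\partial_s\psi(s,\cdot)\in L^p(\omega)$.

For $\psi=\phi$, \eqref{calibration} says that $L(\alpha)\leq p\alpha\beta$.
By concavity and~\eqref{Lsplit},
$\frac p2\alpha\int_\omega Xv^p\leq\int_\omega\sigma(\alpha v,|\nabla v|)\leq L(\alpha)$.
Applying~\eqref{X} to $v/\phi$, we get
$\beta\leq2\int_\omega Xv^p+C\alpha^{p-1}L(\alpha)\leq CL(\alpha)/\alpha$.

Let $I_i\subset I$ be the unit interval with endpoint~$s_i$.
By~\eqref{rho'}, $|\rho'|\leq\frac\eta2\rho+C\eta^{-1}E$, so
$|\rho-\rho(s_i)|\leq\eta\rho(s_i)+C\eta^{-1}\int_IE$ on~$I_i$.
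With~\eqref{X} and $\beta\leq\alpha^{p-1}$, this yields
$$
 \Big|\int_{I_i}M-\beta\rho(s_i)\Big|
 \leq C\eta\beta\rho(s_i)+C\eta^{-1}\alpha^{p-1}\int_IE .
$$
Finally, $|\int_{I_1}M-\int_{I_2}M|\leq\int_I|M'|$, which we estimate
by~\eqref{calibration} and~\eqref{X}.
\end{proof}

\begin{lem}\label{Lem.Sobolev}
Let $1<p<\infty$ and let $u$ be admissible. For every closed interval~$I$ of
length $\ell\geq1$,
\begin{equation}\label{Sobolev}
 \max_I\rho\leq\frac{C}{\ell}\int_I\Big(\rho+\frac{E}{L(1/\ell)}\Big).
\end{equation}
Moreover, there is $x_0>0$, independent of~$u$, such that
\begin{equation}\label{point}
 x\,\max_\R\rho\leq\int E+CL^*(x)\int\rho\qquad\text{for all } x\leq x_0 .
\end{equation}
\end{lem}
\begin{proof}
If $p\geq2$ or $\ell\leq4$, then $L(1/\ell)\leq C\ell^{-2}$, and \eqref{Sobolev}
follows from $|\rho'|\leq C(\rho/\ell+\ell E)$. Otherwise, take a point where
$\rho$ attains its maximum over~$I$, and a second point of~$I$, at distance at
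least one from the first, where $\rho\leq\frac2\ell\int_I\rho$.
Apply Lemma~\ref{Lem.long} between these points, with $\alpha=1/\ell$ and a
small fixed~$\eta$, and divide by $\beta\geq\ell L(1/\ell)/p$.

Let $C_0$ be the constant in~\eqref{Sobolev}, and put $x_0:=L(1)/C_0$.
For $0<x\leq x_0$ there is $\alpha\in(0,1]$ with $L(\alpha)=C_0x\alpha$.
Then \eqref{Sobolev} with $\ell=1/\alpha$ gives
$x\max\rho\leq\int E+L(\alpha)\int\rho$, and $L(\alpha)\leq CL^*(x)$
by~\eqref{doubling}. The case $x\leq0$ is trivial.
\end{proof}

\section{Bent tubes}\label{Sec.bent}
We now bound $Q_1$ from both sides by one-dimensional expressions.
As in \cite{GJ,BK}, the trial function is a transverse perturbation of a
multiple of~$\phi$. Taking~$\chi$ as the amplitude of the perturbation
is what produces the correct order.

\begin{Prop}\label{Prop.upper}
For every $h\in\mathcal{P}$ there is an admissible~$u$ with
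$\|\phi u\|^p\asymp\int h$ and
$$
 Q_1[u]\leq\int\big(CL(|h'|/h)-m\cdot\kappa-c\,\delta\big)\,h\,.
$$
\end{Prop}
\begin{proof}
The functions $j_1,\dots,j_n$ are linearly independent, since otherwise the
extension of~$\phi$ by zero would be constant in some direction.
Hence there is $\xi\in C_0^\infty(\{z>0\};\R^n)$ such that $\av{j\otimes\xi}$
is the identity matrix. Put
$$
 u^p:=h(s)\big(1+\tau\,\chi(s)\cdot\xi(t)\big),
$$
with $\tau\in(0,1)$ so small that $|\tau\chi\cdot\xi|\leq1/2$. Then
$|\nabla u|\leq u(|h'|/h+C\tau\sqrt W\,\one_{\supp\xi})$, and $z\asymp1$ on
$\supp\xi$. By~\eqref{R} and Proposition~\ref{Prop.L},
$$
 E\leq C\big(L(|h'|/h)+\tau^2W\big)h .
$$
On the other hand, $\av{ju^p}=h(m+\tau\chi)$ and
$$
 \int h\,\kappa\cdot\chi=\int hW+\int h'\,\chi\cdot\chi'\geq\frac12\int hW .
$$
Insert these relations in~\eqref{rep}, fix a small~$\tau$, and use
Lemma~\ref{Lem.geom}.
\end{proof}

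\begin{Prop}\label{Prop.lower}
There is $D_0>0$ such that, if $D(1)\leq D_0$, then for every admissible~$u$
the function $h:=\gamma*\rho\in\mathcal{P}$ satisfies
$$
 Q_1[u]\geq c\int E+c\int\frac{h'^2}{h}-\int(m\cdot\kappa+C\delta)\,h\,.
$$
\end{Prop}
\begin{proof}
Since $\kappa=\chi-\chi''$ and $\int(m\cdot\chi)\rho=\int(m\cdot\kappa)h$,
$$
 \int\kappa\cdot\av{ju^p}-\int(m\cdot\kappa)\,h
 =\int\chi\cdot\av{j(u^p-\rho)}+\int\chi'\cdot\av{j\,\partial_su^p}.
$$
By~\eqref{stab}, the right-hand side is at most
$C\int\sqrt W(\sqrt{\rho E}+E)$. By~\eqref{rho'},
$\rho=h-\gamma'*\rho'\leq C(h+\gamma*E)$. Therefore, for $0<\eta<1$,
the right-hand side is at most
$$
 \big(\eta+C\eta^{-1}\|W\|_\infty^{1/2}\big)\int E+C\eta^{-1}\int Wh .
$$
Choose first~$\eta$ and then~$D_0$ small. By Lemma~\ref{Lem.geom},
\eqref{rep} and~\eqref{compare},
$$
 Q_1[u]\geq c\int E-\int(m\cdot\kappa+C\delta)\,h .
$$
Finally, $|h'|\leq h$ and $|h'|\leq C(\sqrt{h\,(\gamma*E)}+\gamma*E)$.
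Together these give $h'^2\leq Ch\,(\gamma*E)$, so $\int h'^2/h\leq C\int E$.
\end{proof}

It remains to choose the right length scale, in the spirit of the
Fefferman--Phong bounds for Schr\"odinger operators~\cite{Fef}.

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
Denote the right-hand side of~\eqref{main} by~$S$. If $\kappa=0$, then
$S=0=G(\kappa)$ by \cite[Prop.~1]{BK}. So let $\kappa\neq0$.

Fix $\ell\geq1$, put $x:=D(\ell)>0$, and choose~$s_0$ with
$\int_{s_0}^{s_0+\ell}\delta\geq x/2$. For $0<\alpha\leq1/\ell$,
Proposition~\ref{Prop.upper} with $h=e^{-\alpha|\cdot-s_0|}$ gives
$$
 Q_1[u]\leq CL(\alpha)/\alpha-cx,\qquad\|\phi u\|^p\asymp1/\alpha .
$$
Take $\alpha:=\min\{\theta\alpha_x,1/\ell\}$ with a small fixed~$\theta$.
By~\eqref{cheap} and~\eqref{maximiser},
$$
 G(\kappa)\geq c\,x\alpha\geq c\min\{L^*(x),x/\ell\}.
$$
Thus $G(\kappa)\geq cS$.

Since $G(\kappa)\leq\lambda$, it suffices to prove the upper bound when $S$ is
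smaller than a constant of our choice. As $S\geq\min\{D(1),L^*(D(1))\}$,
we may then assume $D(1)\leq D_0$.
The integral of $\gamma*\delta$ over any interval of length~$\ell$ is at most
$D(\ell)$. Dividing~$\R$ into such intervals and using~\eqref{Sobolev}, we get,
for $h=\gamma*\rho$ and $\ell\geq1$,
\begin{equation}\label{scale}
 \int\delta h=\int(\gamma*\delta)\rho
 \leq C\,\frac{D(\ell)}{\ell}\int\Big(\rho+\frac{E}{L(1/\ell)}\Big).
\end{equation}
Let $\eta$ be small and $N$ large. If $S\leq L(1)/N$, we can choose $\ell\geq1$
with $L(1/\ell)=NS$. We claim that $D(\ell)/\ell\leq\eta L(1/\ell)$ if
$N=N(\eta)$ is large enough. Otherwise $D(\ell)/\ell>\eta NS$ and,
by~\eqref{doubling},
$$
 L^*(D(\ell))\geq L^*\big(\eta\,\ell L(1/\ell)\big)
 \geq c_\eta L(1/\ell)=c_\eta NS,
$$
which contradicts the definition of~$S$ for large~$N$.
So \eqref{scale} gives $\int\delta h\leq C\eta\int E+C\eta NS\int\rho$.
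For a small fixed~$\eta$, Proposition~\ref{Prop.lower} yields
$Q_1[u]\geq-CS\int\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.general}]
(i) Note that $\supp\delta\subset[-1,l]$. Apply Proposition~\ref{Prop.upper} to
$h=\exp(-\alpha\dist(\cdot,[-1,l]))$ with $0<\alpha\leq1$. It gives
$$
 Q_1[u]\leq CL(\alpha)/\alpha-x,\qquad\|\phi u\|^p\asymp1/\alpha,
 \qquad x:=\Theta+cD_\infty .
$$
Letting $\alpha\to0$ shows that $G(\kappa)\geq0$. If $x>0$, the choice
$\alpha=\min\{\theta\alpha_x,1\}$ gives $G(\kappa)\geq c\min\{L^*(x),x\}$ as
before. This is the lower bound, because $x\leq C$ and hence $L^*(x)\leq Cx$.

If $D_\infty$ exceeds a fixed positive constant, then $\Theta+CD_\infty\geq1$
for large~$C$, and the upper bound follows from $G(\kappa)\leq\lambda$.
So let $D_\infty$ be small, and let $K'=\kappa$. By $(K+\chi')'=\chi$ and
Lemma~\ref{Lem.geom}, the variance of~$K$ on $[-1,l+1]$ is at most $CD_\infty$.
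Since $K$ is constant on $[-1,0]$ and on $[l,l+1]$, it follows that
$$
 \Theta^2+\int_0^l|K-K(l)|^2\leq CD_\infty .
$$
For $h=\gamma*\rho$ we have $h\asymp h(0)$ on $[-1,l]$, and
$$
 \int(m\cdot\kappa)\,h=\Theta\,h(0)-\int_0^lm\cdot(K-K(l))\,h' .
$$
Young's inequality and Proposition~\ref{Prop.lower} therefore give
$$
 Q_1[u]\geq c\int E-(\Theta+CD_\infty)\,h(0).
$$
Here $0<h(0)\leq\max\rho$ and $|\Theta|+CD_\infty$ is small.
We conclude by~\eqref{point} and~\eqref{doubling}.

(ii) The quantity $\mathcal{E}[\theta V]$ is non-decreasing both in~$V$ and in
$\theta>0$, so different constants can be merged.
If $D(1)\leq D_0$, the upper bound follows from Proposition~\ref{Prop.lower}
with the trial function~$\sqrt h$. If $D(1)>D_0$, a translate of a fixed bump
function shows that $\mathcal{E}[C(m\cdot\kappa+C\delta)]\geq1$ for large~$C$,
and we use $G(\kappa)\leq\lambda$.

Since $A<\infty$, we have $L(\alpha)\leq C\alpha^2$ on $[0,1]$.
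For $h=w^2\in\mathcal{P}$, Proposition~\ref{Prop.upper} thus gives
$$
 Q_1[u]\leq C_1\int(w'^2-Vw^2),\qquad V:=C_1^{-1}(m\cdot\kappa+c\,\delta),
$$
where we take $C_1$ so large that $|V|\leq1/8$. Suppose $\mathcal{E}[V]>0$.
Let $V_i$ equal~$V$ on $[-i,i]$ and $-1/8$ elsewhere. Then $V_i\leq V$ and
$\mathcal{E}[V_i]\uparrow\mathcal{E}[V]$. For large~$i$, the operator
$-d^2/ds^2-V_i$ has a positive ground state~$w$. The function $y:=w'/w$ satisfies
$y'=\mathcal{E}[V_i]-V_i-y^2\leq\frac14-y^2$ on the whole line.
As it does not blow up, $|y|\leq\frac12$. Hence $w^2\in\mathcal{P}$, and
$G(\kappa)\geq c\,\mathcal{E}[V_i]$. Let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Lemma~\ref{Lem.geom}, the curve with curvature $\eps\kappa$ has
$D_\infty\asymp\eps^2$. Apply Theorem~\ref{Thm.general}(i) and~\eqref{doubling}.
For a ball, $m=0$. By Proposition~\ref{Prop.L}, for small $x>0$ the function
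$L^*(x)$ is then comparable to $x^2$, $x^2/|\log x|$ and $x^{1+1/(d(p-1))}$
in the three respective cases.
\end{proof}

\section{Thin tubes}\label{Sec.thin}
In this section $\kappa$ is fixed, and constants may depend on it.
The functional~$Q_1$ refers to~$\kappa_\eps$, so both ratios
in~\eqref{compare} are $1+O(\eps)$. By~\eqref{stab}, for $0<\eta<1$,
\begin{equation}\label{rough}
 |k\cdot\av{j(u^p-\rho)}|\leq\eta E+C\eta^{-1}|k|^2\rho
 \qquad\text{if }|k|\leq c\eta .
\end{equation}
We first find the sharp form of this inequality for balanced~$\omega$.

Let $\mathscr{H}$ and $\mathscr{L}$ be the spaces of vector fields on~$\omega$
with the norms
$$
 \|g\|_{\mathscr H}:=\av{\mathbb{A}g\cdot g}^{1/2},\qquad
 \|g\|_{\mathscr L}:=\av{(1+z)^{p-1}|g|}.
$$
Since $(1+z)^{2p-2}z^{2-p}\leq C\varpi$, the Hilbert space~$\mathscr{H}$ embeds
continuously in~$\mathscr{L}$. Let $\mathscr{H}_0$ be the closure in~$\mathscr{H}$
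of $\mathscr{H}\cap\{\nabla\xi:\xi\in\mathcal{W}\}$.
If $m=0$, Lemma~\ref{Lem.Poincare} and the Hahn--Banach theorem provide
functionals $Y_k\in\mathscr{L}^*$, linear in $k\in\R^n$, with
$Y_k(\nabla\xi)=k\cdot\av{j\xi}$ for all $\xi\in\mathcal{W}$. Thus
\begin{equation}\label{B}
 B(k)=\max_{g\in\mathscr{H}_0}\Phi_k(g),\qquad
 \Phi_k(g):=Y_k(g)-\frac1{2p}\|g\|_{\mathscr H}^2 .
\end{equation}
The maximiser is linear in~$k$, so $B$ is a quadratic form. It is positive
definite, because $Y_k(\nabla(k\cdot\xi))=|k|^2$ for the field~$\xi$ from the
proof of Proposition~\ref{Prop.upper}.

\begin{lem}\label{Lem.B}
Let $m=0$ and $\eta>0$. If $|k|$ is sufficiently small, then
$$
 k\cdot\av{ju^p}\leq E_\perp+(1+\eta)B(k)\,\rho
 \qquad\text{for all }0\leq u\in\mathcal{W}.
$$
\end{lem}
\begin{proof}
Suppose that the inequality fails for functions~$u_i$ with $\rho=1$ and
energies~$E_i$, and for vectors $\eps_ik_i$ with $\eps_i\downarrow0$, $|k_i|=1$
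and $k_i\to k$. By~\eqref{rough}, $E_i\leq C\eps_i^2$. By~\eqref{stab}, the
functions $\xi_i:=(u_i^p-1)/\eps_i$ are bounded in $L^1((1+z)^p\nu)$, and
$g_i:=\nabla\xi_i$ are bounded in~$\mathscr{L}$.
We pass to subsequences without further mention.

We have $u_i\to1$ and $\nabla u_i\to0$ almost everywhere, and $z>0$ almost
everywhere. So there are sets~$U_i$ with $\nu(U_i)\to1$ and
$\sup_{U_i}(|u_i-1|+|\nabla u_i|/z)\to0$. By~\eqref{Taylor},
$$
 E_i/\eps_i^2\geq(1-o(1))\,\tfrac1{2p}\|g_i\one_{U_i}\|_{\mathscr H}^2 .
$$
Hence $g_i\one_{U_i}$ converges weakly in~$\mathscr{H}$ to some~$g$.
By~\eqref{pointwise}, for every $\tau\in(0,1)$,
$$
 \|g_i\one_{\omega\setminus U_i}\|_{\mathscr L}
 \leq C\av{\varpi\one_{\omega\setminus U_i}}^{1/2}+C\tau+C_\tau\eps_i .
$$
So these norms tend to zero, and $g_i\to g$ weakly in~$\mathscr{L}$.
Passing to the limit in $Y_{k_i}(g_i)-E_i/\eps_i^2>(1+\eta)B(k_i)$, we get
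$\Phi_k(g)\geq(1+\eta)B(k)$. This contradicts~\eqref{B} once we show that
$g\in\mathscr{H}_0$.

If $p\geq2$, the fields $g_i\one_{\{u_i<2\}}=\eps_i^{-1}\nabla\min\{u_i,2\}^p$
are bounded in~$\mathscr{H}_0$ by~\eqref{R}, and they converge weakly to~$g$
in~$\mathscr{L}$. So $g\in\mathscr{H}_0$.
If $p<2$, then $\xi_i$ converges in $L^1_{\rm loc}(\omega)$ to a function~$\xi$
with $\nabla\xi=g$. By H\"older's inequality,
$\av{|g|^p}\leq\av{z^{p-2}|g|^2}^{p/2}\lambda^{1-p/2}<\infty$.
Hence the truncations of~$\xi$ belong to~$\mathcal{W}$, and their gradients
converge to~$g$ in~$\mathscr{H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.thin}(i)]
By~\eqref{rep} and~\eqref{rough}, for small~$\eps$,
\begin{equation}\label{apriori}
 Q_1[u]\geq\frac12\int E-\int(m\cdot\kappa_\eps+C\eps^2)\rho\,,
\end{equation}
which gives the upper bound. Conversely, let $u^p=h(\eps s)$ with
$h=\gamma_\ell(\cdot-s_0)$. Then
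$E\leq CL(\eps/\ell)\rho=o(\eps)\rho$, so
$\liminf G(\kappa_\eps)/\eps\geq\int(m\cdot\kappa)h$.
Let $\ell\to0$ at Lebesgue points~$s_0$ of~$\kappa$.
\end{proof}

In the remaining parts we use correctors
$$
 \Xi(s,t):=\tilde\kappa_\mu(s)\,\xi_\mu(t),\qquad
 \tilde\kappa\in C_0^\infty(\R;\R^n),\quad\xi_\mu\in\mathcal{W},\quad
 \nabla\xi_\mu\in\mathscr{H}.
$$
Let $h>0$ be a bounded weight with $\kappa\in L^2(h\,ds)$. Let $\tilde\kappa$
approximate~$\kappa$ in this space, and let $\nabla\xi_\mu$ approximate the
maximiser in~\eqref{B} for the $\mu$-th basis vector. Then
\begin{equation}\label{corrector}
 \int\Phi_\kappa(\nabla_{\!t}\Xi)\,h\quad
 \text{comes arbitrarily close to}\quad\int B(\kappa)\,h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.thin}(ii)]
\emph{Lower bound.}
Let $w\in H^1(\R)$ with $\int w^2=1$, and put $h:=\gamma_\ell*w^2$.
Then $\int h=1$, $|h'|\leq h/\ell$ and $\int h'^2/h\leq4\int w'^2$. Take
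$$
 u^p:=h(\eps s)\big(1+\eps\,\Xi(\eps s,t)\big).
$$
By~\eqref{R}, $\eps^{-2}R(u,\nabla u)$ is dominated by a multiple of
$h(\eps s)(z^{p-2}y^2+y^p)$, where $y:=1+\sum_\mu|\nabla\xi_\mu|$.
The last factor is $\nu$-integrable because $A<\infty$.
After rescaling~$s$, \eqref{Taylor} and dominated convergence give
$$
 \liminf_{\eps\to0}\frac{G(\kappa_\eps)}{\eps^2}\geq
 \int\Big(\Phi_\kappa(\nabla_{\!t}\Xi)\,h-\frac{A}{2p}\frac{h'^2}{h}\Big).
$$
Use~\eqref{corrector} and then let $\ell\to0$. The lower limit is thus at least
$\int(B(\kappa)w^2-\frac{2A}pw'^2)$, as required.

\emph{Upper bound.}
The claimed limit of $G(\kappa_\eps)/\eps^2$ is non-negative, so it suffices to
consider admissible~$u$ with $\int\rho=1$ and $Q_1[u]<0$.
By~\eqref{apriori}, $\int E\leq C\eps^2$. Fix $\eta>0$.
By Lemma~\ref{Lem.B}, for small~$\eps$,
\begin{equation}\label{step1}
 Q_1[u]\geq\int E_\parallel-(1+\eta)\int B(\kappa_\eps)\rho-C\eps^3 .
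\end{equation}
For large~$N$ put $X:=z^{p-2}\one_{\{1/N<z<N\}}$ and $A_N:=\av{X}$.
We claim that, for all $\alpha\geq0$,
\begin{equation}\label{step2}
 \alpha X|\partial_su^p|\leq(1+\eta)\,\sigma(\partial_su,|uZ+\nabla_{\!t}u|)
 +\tfrac p2\alpha^2Xu^p+C_{\eta,N}\,\alpha R(u,\nabla u).
\end{equation}
Indeed, let $\tau=\tau(\eta,N)$ be small. Where $|\nabla u|\leq\tau u$, the first
term on the right is at least $\frac p2Xu^{p-2}|\partial_su|^2$, and
\eqref{step2} is the arithmetic--geometric mean inequality.
Elsewhere, $Xu^{p-1}|\nabla u|\leq C_{\eta,N}R$ by~\eqref{R}.

Let $\ell:=\eps^{-1/2}$ and $h:=A_N^{-1}\gamma_\ell*\av{Xu^p}$.
Integrate~\eqref{step2} with respect to~$\nu$ and convolve with~$\gamma_\ell$.
Then choose, at each point, $\alpha=|h'|/(ph)\leq\sqrt\eps$.
Integrating over~$\R$, we get
$$
 \frac{A_N}{2p}\int\frac{h'^2}{h}\leq(1+\eta)\int E_\parallel+C_{\eta,N}\,\eps^{5/2}.
$$
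By~\eqref{stab} and~\eqref{rho'},
$\int|h-\rho|\leq C_N\eps+\ell\int|\rho'|\leq C_N\sqrt\eps$.
With $w:=\sqrt h$, inequality~\eqref{step1} therefore becomes
$$
 Q_1[u]\geq\int\Big(\frac{2A_N}{p(1+\eta)}\,w'^2-(1+\eta)B(\kappa_\eps)w^2\Big)
 -o(\eps^2),\qquad\int w^2=1+o(1),
$$
uniformly in~$u$. Rescale~$s$, and let $\eps\to0$, then $N\to\infty$ and
$\eta\to0$. Since $B(\kappa)$ is bounded, the bottom of the spectrum depends
continuously on the two coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.thin}(iii)]
Here $p<2$ and $L(\alpha)/\alpha^2\to\infty$ as $\alpha\to0$.
We may assume $b:=\int B(\kappa)>0$. Put $x:=p\eps b/2$ and fix a small $\eta>0$.
The constants~$C$ below do not depend on~$\eta$.

\emph{Lower bound.}
Let $\alpha:=\alpha_x$. Since $L(\alpha)\leq x\alpha$, we have $\alpha\to0$,
hence $\alpha=o(\eps)$ and $L(\alpha)=o(\eps^2)$.
By~\eqref{corrector}, we can choose $\Xi$ and~$l$ with
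$$
 \int\Phi_\kappa(\nabla_{\!t}\Xi)\geq b-\eta,\qquad
 \supp\tilde\kappa\subset(-l,l),\qquad\int_{|s|>l}|\kappa|^2\leq\eta^2 .
$$
By density, choose $0\leq v\in\mathcal{W}$ with $\av{v^p}=1$ and
$\av{R(v,(\alpha v,\nabla v))}\leq(1+\eta)L(\alpha)$. Define
$$
 u:=\begin{cases}
 (1+\eps\,\Xi(\eps s,t))^{1/p} & \text{if }\eps|s|\leq l,\\
 1+(\eps|s|-l)(v-1) & \text{if }l\leq\eps|s|\leq l+1,\\
 e^{-\alpha(|s|-(l+1)/\eps)}\,v & \text{if }\eps|s|\geq l+1.
 \end{cases}
$$
Note that $E_\parallel\leq\av{|\partial_su|^p}$, because $p<2$.
In the first region, $\int E_\parallel=O(\eps^{2p-1})=o(\eps)$.
Treating~$E_\perp$ by dominated convergence as in~(ii), we see that this region
contributes at most $-\eps(b-\eta)+o(\eps)$ to $Q_1[u]$.

In the second region, $u\geq\theta v$ and $\nabla_{\!t}u=\theta\nabla v$ with
$\theta\in[0,1]$, so $E_\perp\leq CL(\alpha)$ by~\eqref{R}.
Moreover, $|v-1|\leq C|v^{p/2}-1|(v+1)^{1-p/2}$. Hence \eqref{Hell} and
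H\"older's inequality give $E_\parallel\leq C\eps^pL(\alpha)^{p/2}$.
Thus the integral of~$E$ over this region is $o(\eps)$.
Over the third region it is at most $2(1+\eta)L(\alpha)/(p\alpha)\leq C\eps$.
In both regions $\rho\leq1$, so by~\eqref{rough} the curvature term there
is at most $C\eta\eps+o(\eps)$ in absolute value. Altogether,
$$
 -Q_1[u]\geq\eps b-\frac{2L(\alpha)}{p\alpha}-(C\eta+o(1))\,\eps,
 \qquad\|\phi u\|^p=(1+o(1))\frac{2}{p\alpha}\,.
$$
By~\eqref{maximiser}, $G(\kappa_\eps)\geq(1-C\eta-o(1))L^*(x)$.

\emph{Upper bound.}
Let $u$ be admissible with $\int\rho=1$. Put $I:=[-l/\eps,l/\eps]$ and
$H:=\max_I\rho$. On~$I$ we apply Lemma~\ref{Lem.B} with
$k=\kappa_\eps/(1-3\eta)$, and outside~$I$ we apply~\eqref{rough}.
If $l=l(\eta)$ is large, then by~\eqref{point}
$$
 C\eta^{-1}\int_{\R\setminus I}|\kappa_\eps|^2\rho\leq\eta\,\eps\max_\R\rho
 \leq\eta\int E+C\eta L^*(x).
$$
Since $E_{\kappa_\eps}\geq(1-\eta)E$ for small~$\eps$, we obtain
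$Q_1[u]\geq F-C\eta L^*(x)$, where
$$
 F:=\eta\int_IE+(1-3\eta)\int_{\R\setminus I}E-(1+C\eta)\,\eps bH .
$$
It remains to bound~$F$ from below, and we may assume $F<0$. Then
$\int E\leq C_\eta\eps H$. Since $H\leq\int|\rho'|$, \eqref{rho'} yields
$0<H\leq C_\eta\eps$.

We use Lemma~\ref{Lem.long} twice. First take $\alpha=\eta\eps/l$.
The corresponding~$\beta$ satisfies
$\beta/\eps\geq L(\alpha)/(p\alpha\eps)\to\infty$, so $\int E=o(\beta H)$.
Also $\alpha\int_I\rho\leq2\eta H$. Hence
$|\rho(s_1)-\rho(s_2)|\leq C\eta H$ for any $s_1,s_2\in I$ at distance at least
one, and then for all $s_1,s_2\in I$ by passing through a third point.
In particular, $\rho(\pm l/\eps)\geq(1-C\eta)H$.

Next take $\alpha=2H/p\leq C_\eta\eps$ with its own~$\beta$, and apply the lemma
on the two half-lines forming $\R\setminus I$, recalling that $\rho$ vanishes
at infinity. Since $p\alpha\beta\geq L(\alpha)$ and $\int\rho=1$, for small~$\eps$
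$$
 2(1-C\eta)\beta H\leq(1+\eta)\int_{\R\setminus I}E+(1+\eta)p\alpha\beta-L(\alpha).
$$
As $2\beta H=p\alpha\beta\leq CL(\alpha)$, this means that
$\int_{\R\setminus I}E\geq(1-C\eta)L(\alpha)$. Finally, $\eps bH=x\alpha$, so
by~\eqref{doubling}
$$
 -F\leq(1+C\eta)\,x\alpha-(1-C\eta)L(\alpha)\leq(1+C\eta)L^*(x).
$$
Thus $G(\kappa_\eps)\leq(1+C\eta)L^*(x)$ for small~$\eps$.
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
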